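\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{n_{\mathrm{b}}}
\newcommand{\nnb}{n_{\mathrm{nb}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Geometric ergodicity and polynomial-time convergence\\ of the split-merge-flip algorithm for T-tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
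In 2013, Kiêu, Adamczyk-Chauvat, Monod and Stoica defined Gibbs T-tessellations, simulated them by a Markov chain made of splits, merges and flips, and asked whether this chain is geometrically ergodic. We prove that it is, for every locally stable density. This covers all of their models. We then study how the running time depends on the number of cells when the target is the Arak-Clifford-Surgailis tessellation. Started from the empty tessellation, with an intensity that is raised gradually, the algorithm reaches its target in polynomially many iterations. At equilibrium it decorrelates in polynomial time. The proof uses local updates to slide the whole tessellation out of the domain. The relaxation time, on the other hand, is superpolynomial, because the convexity of a large cell acts as a kinetic constraint.
\end{abstract}

\tableofcontents

\section{Introduction}

Field boundaries and crack networks often form tessellations whose vertices are T-shaped. Arak, Clifford and Surgailis \cite{ACS} found an exactly solvable random tessellation of this kind, called the ACS model below. Kiêu, Adamczyk-Chauvat, Monod and Stoica \cite{KAMS} embedded it in a class of Gibbs models in which areas, angles and other features can be tuned, and Kahn \cite{Kahn} proved that these models are well defined. Their practical use rests on the split-merge-flip algorithm of \cite{KAMS}, which serves both for simulation and for Monte Carlo maximum likelihood \cite{Adamczyk}.

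The algorithm is known to converge, but to our knowledge no rate has been obtained for any model. For point processes, Geyer and M{\o}ller \cite{GM} proved that the birth-death algorithm is geometrically ergodic under local stability. The corresponding statement for T-tessellations is left open in \cite[Section 6]{KAMS}, where an unsuccessful attempt to adapt that proof is reported. Two features have no counterpart for points. Most segments cannot be deleted in one step, and the room available for a new segment grows with the tessellation.

We settle this question (Theorem~\ref{thm:geometric}). Geometric ergodicity does not say whether a large tessellation can be simulated in reasonable time, so we also study the dependence on size, for the ACS model. This model has an exact sampler, but it is a demanding test for a local algorithm. A convex region is empty with a probability that decays exponentially in its perimeter rather than in its area, like a droplet in a low-temperature phase. For the Ising model with plus boundary conditions, polynomial mixing was obtained only recently, by Ganguly and Gheissari \cite{GG}. Their argument uses monotonicity, which has no known analogue here. We prove that the split-merge-flip algorithm with annealing samples the ACS model in polynomial time (Theorem~\ref{thm:polynomial}), although its spectral gap is superpolynomially small (Theorem~\ref{thm:slow}).

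Both upper bounds are path arguments in the tradition of \cite{JS,DS}. The polynomial bound goes through a weak Poincaré inequality \cite{RW}, which is turned into a sampler by chaining warm starts as in \cite{LS,HMRW}. Its new ingredient is the choice of paths, which comes from the continuous translation invariance of the model. The lower bound is modelled on the logarithmic energy barrier of the East model \cite{AD,CDG}.

Section~\ref{sec:space} recalls the models and the algorithm. Section~\ref{sec:geometric} deals with geometric ergodicity, Section~\ref{sec:polynomial} with the polynomial bound and Section~\ref{sec:slow} with the bottleneck. The longer proofs are gathered in appendices. The letter $C$ denotes a constant whose value may change from line to line.

\section{T-tessellations and the simulation algorithm}
\label{sec:space}

The material of this section comes from \cite{KAMS}. The domain $D$ is a convex polygon with area $|D|$ and perimeter $\per D$. After a change of scale, we assume that $D\subset[0,1]^2$.

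\begin{definition}
A \emph{T-tessellation} of $D$ is a finite family of segments in $D$, carried by distinct lines that meet the interior of $D$, with disjoint relative interiors and distinct ends. Each end must lie in the relative interior of another segment or of a side of $D$, called its \emph{blocker}.
\end{definition}

A T-tessellation is determined by its lines and blockers. The ends and the corners of $D$ are its \emph{vertices}. They cut the segments and the sides of $D$ into \emph{edges}. The \emph{cells} are convex polygons. We write $n(T)$ for the number of segments, $l(T)$ for their total length, $v(T)$ for the number of vertices in the interior of $D$, and $T_D$ for the empty tessellation. Let $k(s)$ be the number of vertices in the relative interior of a segment $s$. Then
\begin{equation}\label{eq:count}
\sum_{s\in T}k(s)=v(T)\le 2n(T).
\end{equation}
The segment $s$ is \emph{blocking} if $k(s)>0$. The numbers of blocking and non-blocking segments are $\nb(T)$ and $\nnb(T)$.

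Lines $\ell=\{x:x\cdot(\cos\theta,\sin\theta)=y\}$, $\theta\in[0,\pi)$, carry the measure $d\ell=d\theta\,dy/\pi$. The lines hitting a convex set $K$ have mass $\per K/\pi$, and $\int|\ell\cap K|\,d\ell=|K|$. On finite sets of lines, the measure $\Pi=\sum_{j\ge0}(d\ell)^{\otimes j}/j!$ satisfies the Mecke identity
\begin{equation}\label{eq:mecke}
\int\sum_{\ell\in L}\phi(\ell,L\setminus\{\ell\})\,\Pi(dL)=\iint\phi(\ell,L)\,d\ell\,\Pi(dL).
\end{equation}
Let $\cT(L)$ be the set of T-tessellations whose set of lines is $L$, and put
\[
\mu(A)=\int\#\bigl(A\cap\cT(L)\bigr)\,\Pi(dL).
\]
Kahn \cite{Kahn} proved that $\int K^{n(T)}\mu(dT)<\infty$ for every $K>0$. The normalization of $\mu$ is the completely random T-tessellation (CRTT). A \emph{Gibbs T-tessellation} has a law $P\propto h\mu$, where $h$ is \emph{stable}, that is, $h(T)\le K^{n(T)}h(T_D)$ for some $K$.

There are three kinds of updates.
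\begin{itemize}
\item A \emph{split} adds a chord of a cell. Splits inherit a measure $dS$ from $d\ell$, with total mass $\sigma(T)=(2l(T)+\per D)/\pi$.
\item A \emph{merge} deletes a non-blocking segment.
\item A \emph{flip} deletes one of the two extreme edges of a blocking segment. The inner vertex of that edge is the \emph{pivot}. The segment that ended at the pivot is prolonged up to the first obstacle.
\end{itemize}
Merges are the inverses of splits, and a flip is undone by a flip with the same pivot.

We study the algorithm of \cite[Example 5]{KAMS}. It selects a kind of update with fixed probabilities $p_{\rm s},p_{\rm m},p_{\rm f}$, all at least $p>0$. It proposes a uniform update of this kind, if there is one, and applies the Metropolis-Hastings-Green rule. Its kernel $Q$ thus performs a split $S$, a merge $M$ or a flip $F$ with respective probabilities
\begin{gather}
\min\Bigl\{\frac{p_{\rm s}}{\sigma(T)},\frac{p_{\rm m}\,h(ST)}{\nnb(ST)h(T)}\Bigr\}dS,\qquad
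\min\Bigl\{\frac{p_{\rm m}}{\nnb(T)},\frac{p_{\rm s}\,h(MT)}{\sigma(MT)h(T)}\Bigr\},\notag\\
\min\Bigl\{\frac{p_{\rm f}}{2\nb(T)},\frac{p_{\rm f}\,h(FT)}{2\nb(FT)h(T)}\Bigr\}.\label{eq:kernel}
\end{gather}
The chain $(\XX_t)$ is reversible with respect to $P$. Its Dirichlet form is $\cE(f)=\frac12\E(f(\XX_1)-f(\XX_0))^2$ with $\XX_0\sim P$, and its \emph{spectral gap} is $\inf_f\cE(f)/\Var_Pf$. All norms below are $L^2$ norms. Since $\sigma(MT)\le2n(T)$, we have
\begin{equation}\label{eq:dirichlet}
\cE(f)\ge\frac p4\int\sum_U\frac1{n(T)}\min\Bigl\{1,\frac{h(UT)}{h(T)}\Bigr\}\bigl(f(UT)-f(T)\bigr)^2P(dT),
\end{equation}
where $U$ runs over the merges and flips of $T$.

\section{Geometric ergodicity}
\label{sec:geometric}

Any segment $s$ of $T$ can be \emph{retracted}. One shortens it from its left end by $k(s)$ flips and deletes the last edge by a merge. (Vertical lines are negligible.) Call the result $R_sT$. By \eqref{eq:count}, some segment has $k(s)\le2$, so $T$ can be emptied in at most $3n(T)$ updates. The following analogue of the condition of \cite{GM} therefore implies stability.

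\begin{definition}
A density $h>0$ is \emph{locally stable} if there is $K\ge1$ such that $h(T)\le Kh(UT)$ for every $T$ and every merge or flip $U$ of $T$.
\end{definition}

\begin{theorem}\label{thm:geometric}
If $h$ is locally stable, there is $\lambda<1$ such that $\|Qf\|\le\lambda\|f\|$ for every centred $f\in L^2(P)$. In particular,
\[
\|Q^t(T_D,\cdot)-P\|_{\rm TV}\le P(\{T_D\})^{-1/2}\lambda^t .
\]
The chain converges geometrically in total variation from $P$-almost every tessellation. The stationary chain satisfies the central limit theorem for every $f\in L^2(P)$.
\end{theorem}

The proof, in Appendix~\ref{app:geometric}, compares the number of ways of retracting a segment with the mass of the ways of putting one back. That mass can be bounded in two ways.

\begin{proposition}\label{prop:retraction}
For every integer $k\ge0$ and every measurable $\phi\ge0$,
\begin{align}
\int\sum_{s\in T:\,k(s)=k}\phi(R_sT)\,\mu(dT)&\le\int\sigma\phi\,d\mu,\label{eq:retract1}\\
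\int\sum_{s\in T:\,k(s)=k}|s|\,\phi(R_sT)\,\mu(dT)&\le(k+1)|D|\int\phi\,d\mu.\label{eq:retract2}
\end{align}
\end{proposition}

This is proved in Appendix~\ref{app:retraction}. The first bound is useful when $l(T)$ is small compared with $n(T)$. In the opposite case we choose the segment in proportion to its length. The second bound then replaces the sum of the cell perimeters by the sum of the cell areas, which does not grow.

\begin{example}
The models of \cite{KAMS} are the CRTT with any intensity, the ACS model, and the models with area and angle penalties. Their energies are linear combinations of $n(T)$, $l(T)$, $v(T)$, the sum of squared cell areas, and a sum of angles over the vertices. Each of these statistics changes by a bounded amount under an update. Theorem~\ref{thm:geometric} therefore applies for all parameter values. By Kahn's theorem, these statistics and the likelihood ratios between two such models belong to $L^2(P)$.
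\end{example}

\begin{example}
Stability alone is not enough. Take $h(T)=1$ if $n(T)$ is even and $h(T)=1/n(T)!$ otherwise. By \eqref{eq:kernel}, the probability of leaving $\{n=2j\}$ in one step tends to $0$ uniformly as $j\to\infty$. Hence the spectral gap is zero.
\end{example}

\section{Polynomial-time simulation of the ACS model}
\label{sec:polynomial}

\subsection{The model}

The ACS model with intensity $\tau$ is the probability measure
\begin{equation}\label{eq:acs}
P_{\tau,D}(dT)=e^{-\tau\per D/\pi}\,h(T)\,\mu(dT),\qquad h(T)=\tau^{n(T)}\,2^{-v(T)}\,e^{-\tau l(T)/\pi}.
\end{equation}
It is defined on every convex polygon and is covariant under translations. For large $\tau$, its number of cells is of order $\tau^2$. We use the following classical properties \cite{ACS}; see also \cite{MM,Thale}.
\begin{enumerate}
\item[(P1)] The restriction of $P_{\tau,D}$ to a convex polygon $D'\subset D$ is $P_{\tau,D'}$.
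\item[(P2)] Let $I\subset D$ be a fixed straight interval, possibly on a side of $D$. The lines of the segments that meet $I$ form a Poisson process $\xi_I$, with intensity $\tau\,d\ell$ on the lines hitting $I$.
\item[(P3)] If $I$ is a chord of $D$, the restrictions to the two sides of $I$ are conditionally independent given $\xi_I$.
\end{enumerate}

\subsection{A weak Poincaré inequality}

Let $W=[-1,3]^2$ and $\TT\sim P_{\tau,W}$. We regard $D$ as a window moving inside $W$. For a function $f$ of the tessellations of $D$ and a tessellation $T$ of $W$, put $f_x(T)=f((T-x)|_D)$. With $e_1,e_2$ the coordinate vectors, set
\[
d_i(f)=\|f_0(\TT)-f_{e_i}(\TT)\|,\qquad i=1,2.
\]
A function that is insensitive to these two translations is nearly constant.

\begin{proposition}\label{prop:variance}
For every bounded $f$, we have $\Var_{P_{\tau,D}}f\le5d_1(f)^2+d_2(f)^2$.
\end{proposition}

\begin{proof}
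Let $I=\{1\}\times[0,1]$, $\mathbf Y=\E[f_0(\TT)\mid\xi_I]$ and $\mathbf Y'=\E[f_{e_2}(\TT)\mid\xi_{I+e_2}]$. By (P1) and (P3) in the rectangle $[0,2]\times[0,1]$, the variables $f_0(\TT)$ and $f_{e_1}(\TT)$ are conditionally independent given $\xi_I$. Hence $\|f_0(\TT)-\mathbf Y\|\le d_1$. By (P1), the pair $(f_{e_2}(\TT),\mathbf Y')$ has the same law as $(f_0(\TT),\mathbf Y)$. The intervals $I$ and $I+e_2$ are collinear and do not overlap, so $\mathbf Y$ and $\mathbf Y'$ are independent by (P2). Therefore
\[
2\Var\mathbf Y=\|\mathbf Y-\mathbf Y'\|^2\le(2d_1+d_2)^2\le8d_1^2+2d_2^2 .
\]
It remains to write $\Var f=\|f_0(\TT)-\mathbf Y\|^2+\Var\mathbf Y$.
\end{proof}

The main step is to show that the algorithm can carry out these translations at polynomial cost.

\begin{proposition}\label{prop:translation}
There is an absolute constant $C$ with the following property. For every integer $N\ge C$, every $\tau\in[1/N,N]$ and every measurable $f$ with values in $[0,1]$,
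\[
d_i(f)^2\le p^{-1}N^C\cE(f)+\frac1{6N},\qquad i=1,2,
\]
where $\cE$ is the Dirichlet form of the algorithm with target $P_{\tau,D}$.
\end{proposition}

The proof is given in Appendix~\ref{app:translation}. The translation is divided into very small steps, and in each step the segments are moved one at a time. To move a segment, a nearly parallel copy is grown alongside it while the original is retracted. The two overlap over at most two cell sides. In a typical tessellation this extra length is $O(\log N/\tau)$, so it changes the density by a polynomial factor only.

\begin{corollary}\label{cor:wpi}
Under the assumptions of Proposition~\ref{prop:translation},
\[
\Var_{P_{\tau,D}}f\le p^{-1}N^C\cE(f)+1/N .
\]
\end{corollary}

\subsection{Convergence}

A \emph{lazy iteration} is a step of the kernel $(\mathrm{Id}+Q)/2$.

\begin{theorem}\label{thm:polynomial}
There is an absolute constant $C$ such that the following holds for every convex polygon $D\subset[0,1]^2$, every $\tau\ge1$, every $\eta\in(0,1/2]$ and every integer $t\ge p^{-1}(\tau/\eta)^C$.
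\begin{enumerate}
\item Let $J=\lceil\tau^2\rceil$. Start from the empty tessellation and, for $j=1,\dots,J$, run $t$ lazy iterations with target $P_{j\tau/J,D}$. The law of the output is within $\eta$ of $P_{\tau,D}$ in total variation.
\item The stationary lazy chain with target $P_{\tau,D}$ satisfies, for all events $A$ and $B$,
\[
\bigl|\Prob(\XX_0\in A,\ \XX_t\in B)-P_{\tau,D}(A)P_{\tau,D}(B)\bigr|\le\eta .
\]
\end{enumerate}
\end{theorem}

The theorem is deduced from Corollary~\ref{cor:wpi} in Appendix~\ref{app:polynomial}.

\section{Large cells as bottlenecks}
\label{sec:slow}

The term $1/N$ cannot be removed from Corollary~\ref{cor:wpi}, and the annealing cannot be removed from Theorem~\ref{thm:polynomial}. Put
\[
t_*(\tau)=\exp\Bigl(\frac{(\log\tau)^2}{30\log\log\tau}\Bigr).
\]

\begin{theorem}\label{thm:slow}
Consider the algorithm with target $P_{\tau,D}$.
\begin{enumerate}
\item If $D$ contains a disc of radius $r$ and $\tau\ge\tau_0(r)$, the spectral gap is at most $1/t_*(\tau)$.
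\item Let $D$ be the regular polygon with inradius $1/3$ and $\lfloor\sqrt\tau\rfloor$ sides. For large $\tau$, the chain started from $T_D$ is at total variation distance at least $1/2$ from $P_{\tau,D}$ at all times $t\le t_*(\tau)$. The same holds for the lazy chain.
\end{enumerate}
\end{theorem}

Long chords are almost never accepted, so a large cell has to be eroded by short cuts at its corners. By convexity, such cuts can travel far only if many sides are created at the same time. At a nearly flat corner, each new side is unlikely. The geometric part of this argument is the following statement, which plays the role of the combinatorial barrier of \cite{CDG}.

\begin{proposition}\label{prop:kinks}
Consider a finite sequence of convex piecewise affine functions on $\mathbb R$, each with at most $m\ge1$ kinks. Suppose that any two consecutive functions agree outside some closed interval of length $\beta$. Then every kink of any function of the sequence is within distance $((5m)^m-1)\beta$ of a kink of any other.
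\end{proposition}

\begin{proof}
If two consecutive functions differ, the corresponding interval contains a kink of each of them, by convexity. The two unbounded affine pieces are the same for all the functions. We may assume that their slopes differ, since otherwise there is no kink. These two pieces then meet at an abscissa $x_0$, which lies between the extreme kinks of each function. This settles the case $m=1$.

Let $m\ge2$ and $H=(5(m-1))^{m-1}$, and argue by induction. If consecutive kinks are never more than $2H\beta$ apart, all kinks stay within $2(m-1)H\beta$ of $x_0$, which is enough.

Otherwise some function has a larger gap, with midpoint $x$. Cut this function at $x$ into two convex functions, each prolonged affinely beyond $x$. Follow the sequence from there in either direction. As long as the modified intervals avoid $x$, the two parts evolve separately. Each keeps at least one kink, and so has at most $m-1$. By induction their kinks stay within $(H-1)\beta$ of the initial ones, hence farther than $\beta$ from $x$. The next modified interval therefore avoids $x$ too. The induction hypothesis thus applies to both parts along the whole sequence.
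\end{proof}

The probabilistic part of the proof of Theorem~\ref{thm:slow} is in Appendix~\ref{app:slow}.

\section{Discussion}

Theorem~\ref{thm:geometric} justifies the usual Monte Carlo error estimates for all the models of \cite{KAMS}. Theorems~\ref{thm:polynomial} and~\ref{thm:slow} show that the geometric rate is nevertheless a poor guide to the cost of simulation. For the ACS model it is governed by rare configurations, which annealing avoids.

The exponent in Theorem~\ref{thm:polynomial} is large, and we have not tried to reduce it. The theorem is proved for the ACS model only. Its proof relies on the consistency property (P1), so the dependence on size remains open for the CRTT and for the penalized models. For the ACS model itself, two questions remain.
\begin{itemize}
\item Is the relaxation time at most $\exp(C(\log\tau)^2)$, as the analogy with the East model suggests?
\item Is burn-in from the empty tessellation, without annealing, superpolynomial in a fixed square?
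\end{itemize}

The bottleneck of Section~\ref{sec:slow} exists because no update displaces a segment together with the ends that it blocks. This suggests adding such a displacement as a fourth update. We have not analysed its effect on the spectral gap.

\appendix

\section{Proof of Proposition \ref{prop:retraction}}
\label{app:retraction}

By \eqref{eq:mecke}, each left-hand side is an integral with respect to $d\ell\,\Pi(dL)$. The integrand is a sum over those $T\in\cT(L\cup\{\ell\})$ whose segment $s$ on $\ell$ has $k(s)=k$. Fix $\ell$ and $T'\in\cT(L)$. The cells of $T'$ cut $\ell\cap D$ into $\nu(\ell)$ chords, and $\int\nu\,d\ell=\sigma(T')$.

Suppose that $R_sT=T'$. During the retraction the other segments can only grow. The two blockers of $s$ thus remain in place, and the only segments of $T'$ that cross the relative interior of $s$ are the $k$ prolonged ones. Hence $s$ is a union of $k+1$ consecutive chords. Moreover $T'$ and $s$ determine $T$. Indeed, one inserts the rightmost of these chords and then applies, $k$ times, the unique flip whose pivot is the left end of the new segment.

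There are therefore at most $\nu(\ell)$ such tessellations $T$. Each chord belongs to at most $k+1$ of the corresponding segments $s$, so their lengths add up to at most $(k+1)|\ell\cap D|$. Integration over $\ell$ gives \eqref{eq:retract1} and \eqref{eq:retract2}.

\section{Proof of Theorem \ref{thm:geometric}}
\label{app:geometric}

Here constants may depend on $K$ and $p$. Let $f\in L^2(P)$ satisfy $f(T_D)=0$. Put $\Gamma(T)=\sum_U(f(UT)-f(T))^2$, the sum being over merges and flips, and
\[
u_j=\int_{n=j}f^2\,dP,\qquad w_j=\frac1j\int_{n=j}\Gamma\,dP .
\]
Then $u_0=0$, and \eqref{eq:dirichlet} gives $\sum_{j\ge1}w_j\le4K\cE(f)/p$.

For fixed $i$, the first $i$ flips of a retraction define an injective map on pairs $(T,s)$. This map preserves the set of lines and divides $h$ by at most $K^i$. By the Cauchy-Schwarz inequality, for every integer $\kappa$,
\begin{equation}\label{eq:pathcost}
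\int_{n=j}\sum_{k(s)\le\kappa}\bigl(f(T)-f(R_sT)\bigr)^2P(dT)\le(\kappa+1)^2K^\kappa\,j\,w_j .
\end{equation}
We also have $h(T)\le K^{k(s)+1}h(R_sT)$ and
\begin{equation}\label{eq:square}
f(T)^2\le2\bigl(f(T)-f(R_sT)\bigr)^2+2f(R_sT)^2 .
\end{equation}
Let $\eps=1/(64K^4)$ and divide the level $\{n=j\}$ into two parts.

Suppose first that $l(T)\le\eps j$. By \eqref{eq:count}, at least $j/2$ segments have $k(s)\le3$. For each of them $l(R_sT)\le\eps j+3\sqrt2$, so $\sigma(R_sT)\le\eps j+4$. Average \eqref{eq:square} over these segments. Apply \eqref{eq:pathcost}, and apply \eqref{eq:retract1} for $k=0,\dots,3$ to $\phi=f^2h\one_{\{n=j-1,\ \sigma\le\eps j+4\}}$. This part contributes to $u_j$ at most
\[
Cw_j+\frac{16K^4(\eps j+4)}{j}\,u_{j-1}.
\]

Suppose next that $l(T)>\eps j$, and let $\kappa=\lceil6/\eps\rceil$. By \eqref{eq:count}, the segments with $k(s)>\kappa$ have total length at most $2\sqrt2j/\kappa\le\eps j/2$. The others thus have total length at least $\eps j/2$. Average \eqref{eq:square} over them, with weights proportional to $|s|\le\sqrt2$. By \eqref{eq:pathcost} and \eqref{eq:retract2}, this part contributes at most $Cw_j+Cu_{j-1}/j$.

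Altogether,
\[
u_j\le Cw_j+\Bigl(\frac14+\frac Cj\Bigr)u_{j-1}.
\]
The bracket is at most $1/2$ for all but boundedly many $j$. Hence $u_j\le C\sum_{i\le j}2^{i-j}w_i$. Summing over $j$, we obtain for every $f\in L^2(P)$
\begin{equation}\label{eq:hardy}
\|f-f(T_D)\|^2\le C\cE(f).
\end{equation}
The spectral gap is therefore positive.

It remains to keep the spectrum away from $-1$. Since $|a+b|\ge\bigl||a|-|b|\bigr|$ and $Q(T_D,\{T_D\})\ge p$,
\[
\langle f,f+Qf\rangle=\tfrac12\E\bigl(f(\XX_0)+f(\XX_1)\bigr)^2\ge\max\bigl\{\cE(|f|),\ 2pP(\{T_D\})f(T_D)^2\bigr\}.
\]
As $P(\{T_D\})>0$, inequality \eqref{eq:hardy} applied to $|f|$ shows that the right-hand side is at least a positive constant times $\|f\|^2$. The operator $Q$ is self-adjoint, so the existence of $\lambda<1$ follows.

The point mass at $T_D$ has a density of norm $P(\{T_D\})^{-1/2}$, which gives the displayed bound. Finally, a reversible chain whose norm on centred functions is less than $1$ is geometrically ergodic from almost every state, and satisfies the central limit theorem for all $L^2$ functions \cite{RR}.

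\section{Proof of Proposition \ref{prop:translation}}
\label{app:translation}

All constants are absolute and $N$ is large. Fix $u\in\{e_1,e_2\}$ and set
\[
\eps=N^{-5},\qquad\delta=N^{-30},\qquad\rho=\frac{400\log N}{\tau}\ge\frac1N .
\]

\paragraph{Regular tessellations.}
Call a tessellation of $W$ \emph{regular} if
\begin{enumerate}
\item[(R1)] all edges, including those on $\partial W$, have length at least $\eps$;
\item[(R2)] every segment makes an acute or right angle of at least $\eps$ with each of its blockers;
\item[(R3)] all cells have diameter at most $\rho$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:regular}
\Prob(\TT\text{ is not regular})\le C/N^2 .
\end{equation}
Consider the squares of side $2\eps$ in $W$ with corners in $\eps\mathbb Z^2$. By (P1), \eqref{eq:acs}, scaling and the finiteness of $\mu$ on the unit square, such a square meets $j$ or more segments with probability at most $C(2\tau\eps)^j$. If (R1) fails, then some square meets three segments, or some square touching $\partial W$ meets two, or some corner square meets one. This has probability at most
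\[
C\bigl(\eps^{-2}(\tau\eps)^3+\eps^{-1}(\tau\eps)^2+\tau\eps\bigr)\le C/N^2 .
\]
If none of this happens but (R2) fails, there are two possibilities. Some square meets exactly two segments, at an angle below $\eps$; this has probability at most $C(\tau\eps)^2\eps$ per square. Or some square touching $\partial W$ meets exactly one segment, at an angle below $\eps$ with an axis; this has probability at most $C\tau\eps^2$ per square. The total is again at most $C/N^2$.

Under (R1) and (R2), every cell contains a triangle with two sides of length $\eps$ enclosing an angle in $[\eps,\pi-\eps]$. So every cell has area at least $\eps^3/4$, whence $n\le N^{16}$. Every cell also contains a disc of radius $\eps^2/8$. By convexity, a cell of diameter above $\rho$ then contains two discs of radius $\eps^2/16$ whose centres are at least $\rho/4$ apart. Its interior therefore contains an interval of length at least $\rho/5$ with ends in $(\eps^2/16)\mathbb Z^2$. By (P2), this has probability at most $C\eps^{-8}e^{-2\tau\rho/(5\pi)}\le CN^{-10}$. This proves \eqref{eq:regular}.

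\paragraph{Shifting the lines one at a time.}
Let $T$ be regular. Change the parameters $(\theta,y)$ of its lines continuously by at most $12\delta$, keeping all blockers. By (R2) each vertex moves by at most $C\delta/\eps$, which is much less than $\eps$. No edge collapses and no cell angle reaches $0$ or $\pi$. The cells thus remain convex polygons that tile $W$. The result is a T-tessellation satisfying (R1)--(R3) with $\eps/2$ and $2\rho$. Its total length differs from $l(T)$ by at most $CN^{16}\delta/\eps=CN^{-9}$.

Order the lines of $T$ by increasing $\theta$. For $0\le j\le n(T)$, let $T_j$ be obtained in this way by translating the first $j$ lines by $-\delta u$. Then $T_0=T$, and $T_{n(T)}$ agrees with $T-\delta u$ on $[0,2]^2$. The operation on sets of lines preserves $\Pi$, the map $T\mapsto T_j$ is injective, and $h(T)\le2h(T_j)$. Hence
\begin{equation}\label{eq:shift}
\Prob\bigl(\TT\text{ regular},\ n(\TT)\ge j,\ \TT_j\in\cdot\,\bigr)\le2P_{\tau,W}.
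\end{equation}

For $j\ge1$, let $(\theta,y)$ be the parameters of the $j$th line of $T$. Draw an auxiliary line $\ell^*$ with parameters uniform in $[\theta,\theta+\delta]\times[y+10\delta,y+11\delta]$. Its density with respect to $d\ell$ is at most $\pi\delta^{-2}$. Since $|x|<5$ on $W$, the set $\ell^*\cap W$ lies strictly on one side of both the $j$th line and its translate. Replacing the $j$th line by $\ell^*$ turns $T_{j-1}$ and $T_j$ into the same tessellation. We now join each of them to that tessellation by updates.

\paragraph{Moving one segment.}
Let $V$ be $T_{j-1}$ or $T_j$, and let $s$ be its $j$th segment. Let $V^*$ be the result of the replacement. We say that $\ell^*$ lies \emph{above} $s$. Let $a_0,\dots,a_{k+1}$ be the vertices of $s$ from left to right, where $k=k(s)$. Let $s_i$ be the other segment, or side of $W$, through $a_i$, and let $a_i^*$ be the point where its line meets $\ell^*$. Thus $s_0$ and $s_{k+1}$ are the blockers of $s$, while each of $s_1,\dots,s_k$ lies above or below $s$.

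We have $|a_i-a_i^*|\le C\delta/\eps$, so the points $a_i^*$ come in the same order on $\ell^*$. In each cell above $s$ with a side on $s$, the two adjacent sides have length at least $\eps/2$. They therefore contain the corresponding points $a_i^*$. By convexity of these cells, the quadrilateral $a_0a_{k+1}a_{k+1}^*a_0^*$ meets the edges of $V$ only along $s$ and along the intervals $[a_i,a_i^*]$ for which $i\in\{0,k+1\}$ or $s_i$ lies above $s$.

For $0\le i\le k$, let $i^+$ be the least index in $\{i+1,\dots,k\}$ whose segment lies above $s$, or $k+1$ if there is none. Let $i^-$ be the greatest index in $\{1,\dots,i\}$ whose segment lies below $s$, or $0$ if there is none. Define the T-tessellation $V^i$ from $V$ as follows:
\begin{itemize}
\item the segments $s_1,\dots,s_i$ end at $a_1^*,\dots,a_i^*$ instead of $a_1,\dots,a_i$;
\item the segment $s$ is replaced by the two segments $[a_0^*,a_{i^+}^*]$ and $[a_{i^-},a_{k+1}]$.
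\end{itemize}
Then $V$ is a merge of $V^0$, and $V^*$ is a merge of $V^k$. The passage from $V^{i-1}$ to $V^i$ is a flip. If $s_i$ lies above $s$, it has pivot $a_i^*$, deletes $[a_i^*,a_i]$ and adds $[a_i^*,a_{i^+}^*]$. If $s_i$ lies below $s$, it has pivot $a_i$, deletes $[a_{(i-1)^-},a_i]$ and adds $[a_i,a_i^*]$. All these edges have length at most $2\rho$.

Each of the intervals $[a_{i^-},a_i]$ and $[a_i,a_{i^+}]$ lies in a side of a cell of $V$. Hence $l(V^i)\le l(V)+4\rho+CN^{-9}$. Also $n(V^i)=n(V)+1$ and $v(V^i)\le v(V)+2$. As $\tau\ge1/N$, it follows that
\[
h(V)\le N^Ch(V^i).
\]
The pair $(V,\ell^*)$ can be recovered from $V^i$ once one names the two segments that replace $s$ and the two blockers $s_0,s_{k+1}$. So, for fixed $i$ and $j$, the map $(V,\ell^*)\mapsto V^i$ is at most $(N^{16}+5)^4$-to-one. It adds $\ell^*$ to the set of lines. Combine these facts with \eqref{eq:shift}, the bound on the density of $\ell^*$, and \eqref{eq:mecke}. For each $i$ and $j$, and either choice of $V$, we get
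\begin{equation}\label{eq:domination}
\Prob\bigl(\TT\text{ regular},\ \mathbf V^i\text{ is defined},\ \mathbf V^i\in\cdot\,\bigr)\le N^CP_{\tau,W}.
\end{equation}

\paragraph{Looking through the window.}
For a tessellation $T$ of $D$, define $g(T)\ge0$ by
\[
g(T)^2=\one_{\{n(T)\le N^{16}+1\}}\sum_U\bigl(f(UT)-f(T)\bigr)^2,
\]
where $U$ runs over the merges and over the flips that add an edge of length at most $2\rho$. For these updates $h(UT)/h(T)\ge\min\{1/\tau,\frac12e^{-2\tau\rho/\pi}\}$. By \eqref{eq:dirichlet},
\begin{equation}\label{eq:g}
\|g\|^2\le p^{-1}N^C\cE(f).
\end{equation}

Let $x$ be one of $0,\delta u,\dots,(1-\delta)u$. By \eqref{eq:domination}, the tessellations constructed above are almost surely in general position with respect to the window $D+x$. If $V''$ is a merge of $V'=V^i$, their restrictions to the window are equal or differ by a merge. So $|f_x(V')-f_x(V'')|\le g_x(V')$.

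Now consider the flip from $V^{i-1}$ to $V^i$, which deletes an edge $e$ and adds an edge $e'$. If the pivot is in the window, the restrictions differ by a flip. Suppose that it is not. The window is convex, so it meets the line of $e$ on at most one side of the pivot. The part of $e$ in the window is then empty or is a whole non-blocking segment of the restriction. The same holds for $e'$. The two restrictions therefore become equal after at most one merge each. In both cases,
\[
|f_x(V^{i-1})-f_x(V^i)|\le g_x(V^{i-1})+g_x(V^i).
\]

\paragraph{Conclusion.}
For regular $T$ we have $f_{x+\delta u}(T)=f_x(T_{n(T)})$. Summing along the paths gives
\[
|f_x(T)-f_{x+\delta u}(T)|\le2\sum_{j=1}^{n(T)}\ \sum_{V\in\{T_{j-1},T_j\}}\ \sum_ig_x(V^i).
\]
The indices satisfy $j\le N^{16}$ and $i\le2N^{16}$. Set each term to zero where it is undefined. By \eqref{eq:domination} and (P1), each term then has norm at most $N^C\|g\|$. Add up the $1/\delta$ values of $x$ and apply Minkowski's inequality:
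\[
\bigl\|\bigl(f_0(\TT)-f_u(\TT)\bigr)\one_{\{\TT\text{ regular}\}}\bigr\|\le N^C\|g\| .
\]
Since $|f_0-f_u|\le1$ everywhere, the proposition follows from \eqref{eq:regular} and \eqref{eq:g}.

\section{Proof of Theorem \ref{thm:polynomial}}
\label{app:polynomial}

Let $\Delta=\tau/J$, so that $1/(2\tau)\le\Delta\le1/\tau$. Write $P_j=P_{j\Delta,D}$, with $P_0$ the point mass at $T_D$. Let $\bar Q_j$ be the lazy kernel with target $P_j$. Take $N=\lceil C(J/\eta)^2\rceil$ with $C$ large. Corollary~\ref{cor:wpi} then applies to $P_1,\dots,P_J$.

The spectrum of $\bar Q_j$ lies in $[0,1]$. For every event $B$,
\[
\cE(\bar Q_j^t\one_B)\le\sup_{0\le z\le1}2(1-z)z^{2t}\le1/t .
\]
If the constant in the theorem is large enough, Corollary~\ref{cor:wpi} gives $\Var_{P_j}(\bar Q_j^t\one_B)\le2/N$. Hence, for every $w\in L^2(P_j)$,
\begin{equation}\label{eq:warm}
\bigl|\operatorname{Cov}_{P_j}(w,\bar Q_j^t\one_B)\bigr|\le\|w\|\sqrt{2/N}.
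\end{equation}
The choice $j=J$, $w=\one_A$ proves the second assertion.

Now take $w=dP_{j-1}/dP_j$. By \eqref{eq:acs}, $w\le e^{\Delta(l+4)/\pi}$. Let $\nu(\ell)$ be the number of segments hit by $\ell$. Crofton's formula gives $l/\pi=\frac12\int\nu\,d\ell$, and the lines hitting $D$ have mass less than $2$. So $l/\pi$ is at most the average of $\nu$ over these lines. Under $P_{j-1}$, each $\nu(\ell)$ is Poisson with mean at most $\tau$, by (P2). Jensen's inequality yields
\[
\|w\|^2=\int w\,dP_{j-1}\le e^{4/\pi}\exp\bigl(\tau(e^\Delta-1)\bigr)\le e^4 .
\]
By \eqref{eq:warm}, $\|P_{j-1}\bar Q_j^t-P_j\|_{\rm TV}\le e^2\sqrt{2/N}\le\eta/J$. Markov kernels do not increase total variation distance, so the $J$ errors add up to at most $\eta$.

\section{Proof of Theorem \ref{thm:slow}}
\label{app:slow}

Let $B(o,r)$ be a disc in $D$. For the second assertion, take the inscribed disc. Constants may depend on $r$, and $\tau$ is large. Write $P=P_{\tau,D}$, and let $\ZZ$ be the cell containing $o$. Set
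\[
k=\lfloor\sqrt\tau\rfloor,\qquad b=\frac{(\log\tau)^2}{\tau},\qquad R=\tau^{-3/4},\qquad m=\Bigl\lfloor\frac{\log\tau}{5\log\log\tau}\Bigr\rfloor .
\]
Note that $(5m)^m\le\tau^{1/5}$.

\paragraph{The law of the cell.}
By (P1), a convex polygon $K\subset D$ containing $o$ meets no segment with probability $e^{-\tau\per K/\pi}$. These probabilities determine the law of $\ZZ$. It is therefore the law of the cell of $o$ when $D$ is cut by a Poisson line process of intensity $\tau\,d\ell$, as in \cite{MM}. Thus the set of lines of its sides not on $\partial D$ has density
\begin{equation}\label{eq:cell}
\tau^{\text{number of lines}}\,e^{-\tau\per Z/\pi}
\end{equation}
with respect to $\Pi$, on the sets of lines that all support a side of the cell $Z$ they define.

Let $E$ be the event that some edge on $\partial\ZZ$, not on $\partial D$, is longer than $b$. We claim that
\begin{equation}\label{eq:longedge}
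P(E\mid\ZZ)\le Cb^{-1}e^{-\tau b/(2\pi)} .
\end{equation}
Use \eqref{eq:mecke} to single out the line $\ell$ of a segment $s$. It cuts $D$ into $D_-\ni o$ and $D_+$, where the other segments induce tessellations $T_-$ and $T_+$. The pair $(T_-,s)$ determines whether $\ZZ$ has a side on $s$, and in that case it determines $\ZZ$. It also determines the set $\xi$ of lines of the segments that cross $\ell$. The segments of $T_+$ that reach $\ell$ have lines $\xi\cup\zeta$, where $\zeta$ corresponds to the segments ending on $s$.

The density \eqref{eq:acs} is the product of a function of $(T_-,s)$ and of $2^{-\#\zeta}h(T_+)$. Property (P2) in $D_+$ says that the total $h\mu$-weight of the tessellations $T_+$ with a prescribed set of $j$ lines at $\ell$ is proportional to $\tau^j$, for almost every such set. Integrating out $T_+$ thus gives $\zeta$ a weight proportional to $(\tau/2)^{\#\zeta}$. Given $\ZZ$, the vertices inside any one of its sides not on $\partial D$ therefore form a Poisson process of rate $\tau/\pi$. On $E$, one of at most $C/b$ intervals of length $b/2$, determined by $\ZZ$, contains no such vertex. This proves \eqref{eq:longedge}.

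\paragraph{Frames and truncations.}
For the first assertion, a \emph{frame} is a convex $k$-gon in the interior of $D$ that contains $B(o,r/3)$, with sides at least $r/k$ and exterior angles at most $7/k$. For the second assertion, the only frame is $D$ itself. In both cases $q=P(\ZZ\text{ is a frame})$ is positive.

A \emph{$j$-truncation} of a frame is a polygon with $k+j$ sides obtained by cutting off corners with $j$ lines. Each line must meet the two sides of one corner of the frame within distance $R$ of that corner. At a corner with exterior angle $\varphi$, such lines have mass at most $R\varphi^2$, and together they reduce the perimeter by at most $R\varphi^2$. Summed over the corners and multiplied by $\tau$, both quantities are at most $C\tau^{-1/4}$. By \eqref{eq:cell},
\begin{equation}\label{eq:truncation}
P(\ZZ\text{ is a $j$-truncation of some frame})\le2q\,(C\tau^{-1/4})^j .
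\end{equation}

\paragraph{Updates change the cell locally.}
Suppose that a convex set in $[0,1]^2$ contains $B(o,r/8)$. Then a chord of length at most $2b$ cuts off, on the side away from $o$, a piece of diameter at most $Cb$. Indeed, let $y$ be in that piece and let $z$ be the point of the chord on $[o,y]$. By convexity the set contains the disc with centre $z$ and radius $r|y-z|/(8\sqrt2)$, so $|y-z|\le Cb$.

Call an update \emph{long} if it splits $\ZZ$ by a chord longer than $2b$, or if it is a flip that adds an edge longer than $2b$ and deletes one of length at most $b$. A flip satisfies $\nb(T)\le\nb(FT)+2\le3\nb(FT)$. By \eqref{eq:kernel} and \eqref{eq:acs}, a long update is performed from any state with probability at most
\begin{equation}\label{eq:longupdate}
C\tau e^{-\tau b/\pi}.
\end{equation}

Assume that $\ZZ\supset B(o,r/4)$ and that $E$ fails. Consider an update that is not long and that changes $\ZZ$. If it is a split, it cuts $\ZZ$ along a chord of length at most $2b$. If it is a merge, it enlarges $\ZZ$ across an edge of length at most $b$, which is a chord of the new cell. A flip that deletes $e$ and adds $e'$ cuts one cell along $e'$ and joins one of the two pieces to a second cell across $e$. The edge $e$ bounds both cells, so $|e|\le b$ and hence $|e'|\le2b$. The cell $\ZZ$ then undergoes the cut, the enlargement, or both in turn. Since $e$ and $e'$ share the pivot, in every case the old and new cells agree outside a disc of diameter $\beta=C_0b$, where $C_0$ depends only on $r$. Call two convex polygons \emph{neighbours} if they agree outside a closed disc of diameter $\beta$.

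\paragraph{The bottleneck.}
Let $\mathcal A$ be the set of polygons that can be reached from a frame through a sequence of neighbours, each with fewer than $k+m$ sides. It is a countable union of semialgebraic sets, hence measurable. We claim that the members of $\mathcal A$ and their neighbours are truncations of frames.

Follow such a sequence. A change of the polygon must take place in a disc containing one of its vertices. As long as all vertices are within $R$ of the corners of the frame, the corners therefore evolve separately, because $R$ and $\beta$ are much smaller than $r/k$. Near each corner, the boundary is the graph of a convex function with slopes at most $1$ in absolute value. Each corner keeps at least one kink, and so has at most $m$. By Proposition~\ref{prop:kinks}, the vertices stay within $2(5m)^m\beta$ of the corners, even after one further change. This distance is at most $C\tau^{1/5}b$, which is less than $R$. The claim follows by induction along the sequence.

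Let $A=\{\ZZ\in\mathcal A\}$. By \eqref{eq:truncation}, $q\le P(A)\le3q$. On $A$ the cell contains $B(o,r/4)$, so $P(A)\le e^{-\tau r/\pi}$ by (P2). The chain can leave $A$ in three ways only: from a state in $E$, by a long update, or by moving to a $j$-truncation with $j\ge m$. For the stationary chain, \eqref{eq:longedge}, \eqref{eq:longupdate} and \eqref{eq:truncation} give
\begin{align*}
\cE(\one_A)=\Prob(\XX_0\in A,\ \XX_1\notin A)
&\le\Bigl(C\tau e^{-(\log\tau)^2/(2\pi)}+4(C\tau^{-1/4})^m\Bigr)P(A)\\
&\le\tau^{-m/5}P(A).
\end{align*}
The spectral gap is thus at most $2\tau^{-m/5}$. Since $t_*(\tau)\tau^{-m/5}\to0$, the first assertion follows.

In the setting of the second assertion, $T_D\in A$ and $q=P(\{T_D\})$. By comparison with the stationary chain, the chain started from $T_D$ leaves $A$ within $t$ steps with probability at most $t\,\cE(\one_A)/q\le3t\tau^{-m/5}$. The same bound holds for the lazy chain. For $t\le t_*(\tau)$ it tends to $0$, and so does $P(A)$. This proves the second assertion.

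\end{document}
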